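\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\charphi}{\langle\varphi\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Smoothness and cyclicity]{The Sharp Smoothness Condition for Cyclic Singular Inner Functions in Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition on a bound for the modulus of smoothness of a singular measure to force the associated inner function to be cyclic in the Besov space $D^p_{p-1}$, $p>2$. This is the sharp form of a theorem of Dayan and Seco. For measures with any logarithmic amount of smoothness, cyclicity is equivalent to placing no mass on sets of finite $\log\log$ entropy. For arbitrary singular measures, we characterize it by a differential inequality. We also show that outer functions in $D^p_{p-1}$ are cyclic, while functions with logarithm in $D^p_{p-1}$ need not be.
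\end{abstract}

\maketitle

\section{Introduction}

A bounded analytic function on the unit disc $\D$ is \emph{inner} if its radial limits are unimodular almost everywhere on the circle $\T$. Up to constant factors, the zero-free ones are the \emph{singular inner functions}
\[
S_\mu(z):=\exp\left\{-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\right\},\qquad z\in\D,
\]
where $\mu$ is a finite positive measure, singular with respect to Lebesgue measure $m$. Lengths and distances on $\T$ are normalized so that $|\T|=m(\T)=1$. Given $f$ in a Banach space $X$ of analytic functions, let $[f]$ be the closure in $X$ of the polynomial multiples of $f$. We call $f$ \emph{cyclic} if $[f]=X$, which in the spaces below amounts to $1\in[f]$.

By Beurling's theorem, a nonconstant inner function is never cyclic in a Hardy space $H^p$. We work in the Besov spaces $D^p_{p-1}$, defined by the norm
\[
\|f\|_{D^p_{p-1}}:=|f(0)|+\left(\int_\D|f'(z)|^p(1-|z|)^{p-1}\,dA(z)\right)^{1/p}.
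\]
Throughout, $2<p<\infty$ and $q=p/(p-1)$. If $\ell^p_A$ denotes the space of power series with $p$-summable coefficients, one has the classical embeddings (see \cite[Section 1]{DS})
\begin{equation}\label{eqn:emb}
H^p\subset D^p_{p-1}\subset\ell^p_A,\qquad D^q_{q-1}\subset H^q.
\end{equation}

The known cyclic inner functions in spaces this close to $H^p$ come from smooth measures. The \emph{modulus of smoothness} $\omega_\mu(t)$ is the supremum of $|\mu(I)-\mu(J)|$ over adjacent arcs with $|I|=|J|\le t$. For a nondecreasing $\varphi\colon(0,1]\to(0,\infty)$, we say that $\mu$ is \emph{$\varphi$-smooth} if $\omega_\mu(t)\lesssim t\varphi(t)$, and we set
\[
\charphi(t):=\left(\int_t^1\frac{\varphi(s)^2}{s}\,ds\right)^{1/2}.
\]
Anderson, Fern\'andez and Shields \cite{AFS} obtained a cyclic singular inner function in the Bloch space by controlling both $\omega_\mu$ and the modulus of continuity of $\mu$, and Limani and Nicolau \cite{LN} generalized their condition. Dayan and Seco \cite[Th.~1.1]{DS} proved that in $D^p_{p-1}$ smoothness alone is enough: $S_\mu$ is cyclic as soon as $\omega_\mu(t)\lesssim t/\sqrt{\log(e/t)}$. Our first result determines exactly how much smoothness is needed.

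\begin{theo}\label{theo:main}
Let $\varphi\colon(0,1]\to(0,\infty)$ be nondecreasing. If
\begin{equation}\label{eqn:test}
\int_0^{1/2}\frac{dt}{t\,\log(1/t)\,\charphi(t)}=\infty,
\end{equation}
then for every $\varphi$-smooth singular measure $\mu$ and every $p>2$, the function $S_\mu$ is cyclic in $D^p_{p-1}$, and hence in $\ell^p_A$. If the integral converges, there is a $\varphi$-smooth singular measure $\mu$ such that $S_\mu$ is not cyclic in $D^p_{p-1}$ for any $p>2$.
\end{theo}

For instance, the bound
\begin{equation}\label{eqn:gamma}
\omega_\mu(t)\lesssim t\,\frac{(\log\log\frac1t)^{\gamma}}{\sqrt{\log\frac1t}},\qquad t\to0,
\end{equation}
forces cyclicity in $D^p_{p-1}$ if and only if $\gamma\le1/2$. The theorem of Dayan and Seco is the case $\gamma=0$. Their weaker condition for the cyclicity of some power of $S_\mu$, \cite[Th.~4.1]{DS}, does not cover any $\gamma>0$.

Beyond this threshold, cyclicity depends on the individual measure. Korenblum \cite{Kor} and Roberts \cite{Rob} showed that $S_\mu$ is cyclic in the Bergman spaces precisely when $\mu$ vanishes on Beurling--Carleson sets. Versions for other weights, with other entropies, are in \cite{BEK,Lim}. For a closed set $E\subset\T$, let $d_E(\zeta)$ be the distance from $\zeta$ to $E$. We say that $E$ has \emph{finite $\log\log$ entropy} if
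\[
\int_\T\log\log\frac{e}{d_E}\,dm<\infty.
\]
Equivalently, $|E|=0$ and the complementary arcs satisfy $\sum|I|\log\log(e/|I|)<\infty$.

\begin{theo}\label{theo:KR}
Let $\mu$ be a singular measure with $\omega_\mu(t)\lesssim t\,(\log\frac et)^{-a}$ for some $a>0$, and let $p>2$. Then $S_\mu$ is cyclic in $D^p_{p-1}$ if and only if $\mu(E)=0$ for every set $E$ of finite $\log\log$ entropy.
\end{theo}

Some smoothness is indispensable here (Remark \ref{rem:LN}). For arbitrary measures we give a criterion of a different kind, in terms of the Poisson integral $P\mu=\log(1/|S_\mu|)$. Put $\rho(z):=1-|z|^2$ and
\[
\Ham_p(w,x):=\max_{a\ge0}\,(2ax-a^2w-a^p),\qquad w,x\ge0.
\]
A \emph{$p$-barrier} for $\mu$ is a function $W\in C^2(\D)$ such that
\begin{equation}\label{eqn:barrier}
0\le W\le e^{pP\mu}-1,\qquad \rho^2\Delta W\ge\Ham_p\bigl(W,\rho|\nabla W|\bigr).
\end{equation}

\begin{theo}\label{theo:general}
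Let $\mu$ be any singular measure and let $p>2$. Then $S_\mu$ is cyclic in $D^p_{p-1}$ if and only if $W=0$ is the only $p$-barrier for $\mu$. Moreover, with constants depending only on $p$,
\[
\dist\bigl(1,[S_\mu]\bigr)^p\simeq\min\Bigl\{1,\ \sup_W W(0)\Bigr\},
\]
where $W$ runs over the $p$-barriers for $\mu$.
\end{theo}

The spaces $D^p_{p-1}$ are not nested, but barriers can be transferred from one exponent to another.

\begin{coro}\label{coro:powers}
Given $p,\tilde p>2$, there is $N=N(p,\tilde p)$ such that $S_\mu$ is cyclic in $D^p_{p-1}$ whenever $S_\mu^N$ is cyclic in $D^{\tilde p}_{\tilde p-1}$. In particular, whether all powers of $S_\mu$ are cyclic in $D^p_{p-1}$ does not depend on $p>2$.
\end{coro}

The proof in \cite{DS} bounds the quotients $S_\mu(z)/S_\mu(rz)$. We argue instead with a functional that annihilates $[S_\mu]$. Section \ref{sec:mart} determines how small a closed set charged by a $\varphi$-smooth measure can be. In Section \ref{sec:dual} we show that an annihilator can exist only if $|S_\mu|^p$ is dominated by a certain Green potential near a set of positive $\mu$-measure. A stopping time turns this into an entropy condition, and Theorems \ref{theo:main} and \ref{theo:KR} follow in Section \ref{sec:proof}. Section \ref{sec:general} treats arbitrary measures. Section \ref{sec:outer} answers Questions 2 and 3 of \cite{DS}, on outer functions and on logarithms.

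For $\ell^p_A$ we obtain only the sufficiency of our conditions, and the following remains open.

\begin{question}
For which $\varphi$ does every $\varphi$-smooth singular measure generate a cyclic function in $\ell^p_A$, $p>2$?
\end{question}

\section{Dyadic Martingales and Smooth Measures}\label{sec:mart}

We always normalize $\varphi\le1$, extend $\varphi$ by $\varphi(1)$ to $t>1$, and write
\[
\varphi_n:=\varphi(2^{-n}),\qquad \sigma_n(\varphi):=\Bigl(\sum_{k=0}^n\varphi_k^2\Bigr)^{1/2}.
\]
By monotonicity $\sigma_n(\varphi)\simeq\charphi(2^{-n})$ for $n\ge1$, so \eqref{eqn:test} is equivalent to
\begin{equation}\label{eqn:series}
\sum_{n\ge1}\frac1{n\,\sigma_n(\varphi)}=\infty.
\end{equation}
Call a positive function $\psi\le1$ \emph{regular} if $\psi(t)$ is nondecreasing and $\psi(t)/\sqrt t$ is nonincreasing. Every $\varphi$ has the regular majorant
\[
\psi(t):=\sup_{\lambda\ge1}\lambda^{-1/2}\varphi(\lambda t).
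\]
Since $\psi_n^2\le2\sum_{k=0}^n2^{k-n}\varphi_k^2$, we have
\begin{equation}\label{eqn:majorant}
\sigma_n(\psi)\le2\sigma_n(\varphi).
\end{equation}
For the logarithmic functions in \eqref{eqn:gamma} and in Theorem \ref{theo:KR}, $\psi\simeq\varphi$.

We use the following standard estimate, \cite[Lemma 4]{AFS}: if $\psi$ is regular and $\mu$ is $\psi$-smooth, then $H:=-\log S_\mu$ satisfies
\begin{equation}\label{eqn:grad}
|H'(z)|\lesssim\frac{\psi(1-|z|)}{1-|z|}.
\end{equation}
The dyadic martingale of $\mu$ is $M_n(\zeta):=\mu(I)/|I|$, where $I$ is the half-open dyadic arc of length $2^{-n}$ containing $\zeta$. If $\mu$ is $\psi$-smooth, then $|M_n-M_{n-1}|\lesssim\psi_n$. The next two lemmas are in the spirit of Makarov's work on smooth measures \cite{Mak}.

\begin{lemma}\label{lemma:Poisson}
If $\psi$ is regular and $\mu$ is $\psi$-smooth, then $|P\mu((1-2^{-n})\zeta)-M_n(\zeta)|\le C$ for all $\zeta\in\T$ and $n\ge1$.
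\end{lemma}

\begin{proof}
By \eqref{eqn:grad}, $H$ is a Bloch function, and in particular $\mu$ has no atoms. Let $I\ni\zeta$ be the dyadic arc of length $2^{-n}$, with endpoints $a,b$. For $1-|I|\le r<1$, the Cauchy--Riemann equations give
\[
\left|\frac d{dr}\int_IP\mu(r\xi)\,dm(\xi)\right|\le\frac{|H(rb)-H(ra)|}{2\pi r}\lesssim1+\log\frac{|I|}{1-r}.
\]
Integrating in $r$, we see that $\mu(I)$ differs from $\int_IP\mu((1-|I|)\xi)\,dm(\xi)$ by $O(|I|)$. The last integrand has bounded oscillation on $I$.
\end{proof}

\begin{lemma}\label{lemma:size}
If $\mu$ is $\psi$-smooth and $E$ is a closed set with $\mu(E)>0$, then there is $c>0$ such that $|\{d_E\le2^{-n}\}|\ge c/\sigma_n(\psi)$ for all $n$.
\end{lemma}

\begin{proof}
The increment $M_n-M_{n-1}$ takes opposite values on the two halves of each arc of generation $n-1$. Hence
\[
\int_\T(M_n^3-M_{n-1}^3)\,dm=3\int_\T M_{n-1}(M_n-M_{n-1})^2\,dm\lesssim\psi_n^2\,\mu(\T),
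\]
and $\int M_n^3\,dm\lesssim\sigma_n(\psi)^2$. Let $E_n$ be the union of the arcs of generation $n$ that meet $E$. By H\"older's inequality,
\[
\mu(E)\le\int_{E_n}M_n\,dm\lesssim|E_n|^{2/3}\sigma_n(\psi)^{2/3}.\qedhere
\]
\end{proof}

For the opposite direction we use Kahane's absorbed random walk \cite{Kah}, with variable steps.

\begin{prop}\label{prop:Kahane}
If the series in \eqref{eqn:series} converges, then there is a nonzero $\varphi$-smooth positive measure supported on a set of finite $\log\log$ entropy.
\end{prop}

\begin{proof}
\emph{The steps.} Write $\sigma_n=\sigma_n(\varphi)$. If $1\le j\le n\le\varphi_j^{-2}$, then $\sigma_n^2\le j+2$. Summing $1/(n\sigma_n)$ over these $n$ gives $\log(\varphi_j^{-2}/j)\le C\sqrt j$. Thus $\varphi_j\ge e^{-C'\sqrt j}$ for $j\ge1$. Put
\[
a_k:=\inf_{i\ge0}2^i\varphi_{4(k+i)}.
\]
Then $a_{k+1}\le a_k\le2a_{k+1}$ and $a_k\le\varphi_{4k}$. Also $a_k\gtrsim\varphi_{8k}$, because the terms with $i\le k$ are at least $\varphi_{8k}$ and the others are at least $2^i\varphi_{8i}\gtrsim1$. Let $\eps_{2k}=\eps_{2k+1}$ be the largest integer power of $2$ not exceeding $a_k$. Then $\eps_{n-1}/\eps_n$ equals $1$ for odd $n$, and $1$ or $2$ for even $n$. Moreover, $\varphi_{4n}\lesssim\eps_n\le2\varphi_{2n+2}$, so that
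\begin{equation}\label{eqn:steps}
\eps_n\le2\varphi(4^{-n-1}),\qquad s_n^2:=\sum_{k=1}^n\eps_k^2\gtrsim\sigma_n^2\quad(n\ge1).
\end{equation}

\emph{The martingale.} We define functions $X_n\ge0$ with values in $\eps_n\mathbb Z$, constant on the $4$-adic arcs of length $4^{-n}$. Start with $X_0=\eps_0$, regarding $\T$ as its own neighbor. Let $I$ be an arc of generation $n-1$. If $X_{n-1}=0$ on $I$, set $X_n=0$ there. Otherwise, each of the two outer quarters of $I$ receives the increment $+\eps_n$ if $X_{n-1}$ is strictly larger on the neighbor of $I$ on that side than on $I$, and $-\eps_n$ if not. Each inner quarter receives the opposite of the increment of the outer quarter next to it. Then $(X_n)$ is a nonnegative martingale.

Let $D_n$ be the largest jump of $X_n$. The jumps at new division points are at most $2\eps_n$. At an old division point, a zero jump stays zero, while a jump $D>0$ is at least $\eps_n$ and becomes $|D-2\eps_n|$ or $D-\eps_n$. Hence
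\[
D_n\le\max\{D_{n-1}-\eps_n,\,2\eps_n\}.
\]
By induction, $D_n\le2\eps_n$ for odd $n$ and $D_n\le3\eps_n$ for even $n$.

The primitives of $X_n$ and $X_{n-1}$ differ by at most $\eps_n4^{-n}$. So $X_n\,dm$ converges weakly to a positive measure $\mu$ of mass $\eps_0$, and $|\mu(I)-\int_IX_n\,dm|\le\eps_n4^{-n}$ for every arc $I$. If $I,J$ are adjacent arcs of length $t\in(4^{-n-1},4^{-n}]$, then by \eqref{eqn:steps}
\[
|\mu(I)-\mu(J)|\le2D_nt+2\eps_n4^{-n}\lesssim t\varphi(t).
\]

\emph{The support.} Let $\tau$ be the first time at which the martingale vanishes. Fix $n\ge1$, and let $T$ be the first time at which it is at least $s_n$. Then $|\{T\le n\}|\le\eps_0/s_n$. By orthogonality of the increments,
\[
s_n^2\,|\{\tau>n,\ T>n\}|\le\int_\T X_{\min(n,T)}^2\,dm\le(s_n+1)\eps_0.
\]
Therefore $|\{\tau>n\}|\lesssim1/s_n\lesssim1/\sigma_n$, and the hypothesis yields $\int\log(1+\tau)\,dm<\infty$. In particular $\tau<\infty$ almost everywhere.

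The set $\{\tau=n\}$ is a union of arcs $J$ of generation $n$. Let $E$ be the complement of the interiors of all these arcs, for all $n$. Then $E$ is a closed null set that supports $\mu$. By Jensen's inequality, the mean of $\log\log(e/d_E)$ over such a $J$ is at most $\log(1+n)+C$. Hence $E$ has finite $\log\log$ entropy.
\end{proof}

\section{Annihilators and Green Potentials}\label{sec:dual}

Let $P[\cdot]$ denote the Poisson integral, with kernel $P_\zeta(z)=\rho(z)/|\zeta-z|^2$, and let
\[
G[F](z):=\frac1{2\pi}\int_\D\log\left|\frac{1-\bar wz}{z-w}\right|F(w)\,dA(w),
\]
so that $\Delta G[F]=-F$. Recall that a subharmonic function lying below a Green potential is nonpositive. We also use Smirnov's theorem: a function of the Smirnov class $N^+$ with boundary values in $L^q$ belongs to $H^q$.

Polynomials are dense in $D^p_{p-1}$ and in $D^q_{q-1}$. By the duality of weighted Bergman spaces \cite[Ch.~2]{Zhu}, the dual of $D^p_{p-1}$ is $D^q_{q-1}$, with equivalent norms, under the Cauchy pairing
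\[
\langle f,g\rangle=f(0)\overline{g(0)}+4G[f'\overline{g'}](0).
\]
H\"older's inequality gives
\begin{equation}\label{eqn:Holder}
G[|f'g'|]\le G[|f'|^p\rho^{p-2}]^{1/p}\,G[|g'|^q\rho^{q-2}]^{1/q}.
\end{equation}
On compact subsets of $\D$, the two factors are bounded by multiples of $\|f\|_{D^p_{p-1}}$ and $\|g\|_{D^q_{q-1}}$. Thus Green's formula
\begin{equation}\label{eqn:Green}
P[f\bar g]=f\bar g+4G[f'\overline{g'}]
\end{equation}
extends from polynomials to all $f\in H^p$ and $g\in D^q_{q-1}$. For these, $\langle f,g\rangle=\int f\bar g\,dm$.

From now on we write $S=S_\mu$, $u=P\mu$, and
\[
\En:=G[|S'|^p\rho^{p-2}].
\]
Since $\rho|S'|\le1$ by the Schwarz--Pick lemma,
\begin{equation}\label{eqn:En}
\En\le G[|S'|^2]=\tfrac14(1-|S|^2).
\end{equation}
As in \cite{LN}, annihilators of $[S]$ are elements of a model space. We need a pointwise estimate for them.

\begin{lemma}\label{lemma:dual}
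Suppose that $S$ is not cyclic in $D^p_{p-1}$. Then there are $g\in D^q_{q-1}$ and $h\in H^q$ with
\[
\|g\|_{D^q_{q-1}}\le C_p,\qquad g(0)=\dist(1,[S])>0,\qquad h(0)=0,
\]
and $h=S\bar g$ almost everywhere on $\T$. The function
\[
Y:=P[|g|^q]+G[|g'|^q\rho^{q-2}]
\]
is positive, superharmonic and of class $C^2$, and in $\D$ we have
\begin{equation}\label{eqn:key}
|g|,\ |h|,\ \rho|g'|\le Y^{1/q},\qquad |h-S\bar g|\le4\,\En^{1/p}\,Y^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
The Hahn--Banach theorem provides $g$, with the stated norm and value at $0$, such that $\int\zeta^nS\bar g\,dm=0$ for $n\ge0$. So $h:=P[S\bar g]$ lies in $H^q$ and vanishes at $0$. The potential in $Y$ is finite and has a locally Lipschitz density, hence is $C^2$. Each of $|g|$, $|h|$ and $\rho|g'|$ is at most $P[|g|]\le Y^{1/q}$. The last estimate follows from \eqref{eqn:Green} and \eqref{eqn:Holder} with $f=S$.
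\end{proof}

Let $B(w)$ be the closed pseudohyperbolic disc of center $w$ and radius $1/3$.

\begin{prop}\label{prop:local}
Let $A:=\{z\in\D:\En(z)<|S(z)|^p\}$. Suppose that for $\mu$-almost every $\zeta$ there are $r_j\to1$ with $B(r_j\zeta)\subset A$. Then $S$ is cyclic in $D^p_{p-1}$.
\end{prop}

\begin{proof}
We claim that a nonnegative superharmonic function $v$ with $v\ge u$ on $A$ satisfies $v\ge u$ on $\D$. This is a classical fact about minimal thinness (compare \cite{Beu}), and we include a proof.

For a positive harmonic function $k$, let $Rk$ be the least nonnegative superharmonic function majorizing $k$ on the open set $A$. Then $Rk(z)$ is the integral of $k$ against the balayage onto $A$ of the point mass at $z$, \cite[Ch.~1.X]{Doob}. By Fubini's theorem, $Ru=\int RP_\zeta\,d\mu(\zeta)$. Suppose that $w=r_j\zeta$ and $B(w)\subset A$. By Harnack's inequality, $P_\zeta\ge P_\zeta(w)/2$ on $B(w)$, so the minimum principle gives
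\[
RP_\zeta(z)\ge\frac{P_\zeta(w)}{2\log3}\,\log\left|\frac{1-\bar wz}{z-w}\right|,\qquad z\notin B(w).
\]
As $j\to\infty$, the right side tends to $P_\zeta(z)/\log3$. Hence $v\ge Ru\ge u/2$. The function $2v-u$ now satisfies the same assumptions as $v$. Iterating, we get $v\ge(1-2^{-n})u$ for all $n$, which proves the claim.

Suppose that $S$ is not cyclic, and take $g,h,Y$ from Lemma \ref{lemma:dual}. Set
\[
v:=Y+\log5-\log|h|.
\]
Since $h\not\equiv0$ and $\log|h|\le\frac1q\log Y\le Y$, this is a positive superharmonic function. On $A$, \eqref{eqn:key} gives $|h|\le5|S|Y^{1/q}$, so $v\ge u$ there. By the claim, throughout $\D$,
\[
\log|h/S|-P[|g|^q]-\log5\le G[|g'|^q\rho^{q-2}].
\]
The left side is subharmonic, hence nonpositive, and so $h/S\in N^+$. Its boundary function is $\bar g\in L^q$. Therefore $h/S\in H^q$ and $\overline{g(0)}=h(0)/S(0)=0$, a contradiction.
\end{proof}

Smoothness of $\mu$ makes $\En$ small.

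\begin{lemma}\label{lemma:En}
If $\psi$ is regular and $\mu$ is $\psi$-smooth, then $\En(z)\lesssim\psi(1-|z|)^{\kappa}$, where $\kappa=\frac12\min\{1,p-2\}$.
\end{lemma}

\begin{proof}
We may assume $t:=1-|z|\le1/2$. Let $K:=\psi(t)^{-1/2}\ge1$. Where $1-|w|\le Kt$, \eqref{eqn:grad} gives $\rho|S'|\lesssim K\psi(t)=\psi(t)^{1/2}$. This region contributes $\lesssim\psi(t)^{(p-2)/2}$ to $\En(z)$, because $G[|S'|^2]\le1/4$.

On the remaining region we use $|S'|^p\rho^{p-2}\le\rho^{-2}$. The mean of the Green function over a circle $|w|=r\le|z|$ is $\log(1/|z|)\le2t$. So this region, if nonempty, contributes at most
\[
2t\int_0^{1-Kt}\frac{dr}{(1-r)^2}\le\frac2K=2\psi(t)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:KR}}\label{sec:proof}

Both cyclicity statements come from the following result. The stopping time in its proof is modeled on Roberts' light and heavy arcs \cite{Rob}.

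\begin{theo}\label{theo:entropy}
Let $\psi$ be regular with $\psi(0^+)=0$, and let $\mu$ be a $\psi$-smooth singular measure. If $S_\mu$ is not cyclic in $D^p_{p-1}$, then there is a closed set $E$ with $|E|=0$, $\mu(E)>0$ and
\begin{equation}\label{eqn:entropy}
\int_\T\log\frac1{\psi(d_E)}\,dm<\infty.
\end{equation}
\end{theo}

\begin{proof}
Put $\ell_n:=\log(1/\psi_n)$. Then $0\le\ell_{n-1}\le\ell_n\le\ell_{n-1}+1$ and $\ell_n\to\infty$. By Proposition \ref{prop:local}, for $\zeta$ in a set that is not $\mu$-null and all $n\ge n(\zeta)$, the disc $B((1-2^{-n})\zeta)$ contains a point $z$ with $e^{-pu(z)}\le\En(z)$. At this point $pu(z)\ge\kappa\ell_n-C$, by Lemma \ref{lemma:En}. Harnack's inequality and Lemma \ref{lemma:Poisson} transfer the lower bound to $M_n(\zeta)$. So there are $c>0$ and $n_0$ such that
\[
E_0:=\{\zeta: M_n(\zeta)\ge c\,\ell_n\ \text{ for all }n\ge n_0\}
\]
has positive $\mu$-measure.

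Let $\mathcal J$ be the family of maximal dyadic arcs $J$ of generation $n(J)\ge n_0$ such that $\mu(J)/|J|<c\,\ell_{n(J)}$. These arcs are disjoint and do not meet $E_0$. They cover almost all of $\T$, since $M_n\to0$ almost everywhere. If $n(J)>n_0$, the parent of $J$ was not selected, and since the increments of $M_n$ and $\ell_n$ are bounded,
\[
c\,\ell_{n(J)}\le\frac{\mu(J)}{|J|}+C.
\]
It follows that $\sum_{J\in\mathcal J}|J|\,\ell_{n(J)}<\infty$.

Let $E\supset E_0$ be the complement of the interiors of the arcs in $\mathcal J$. By regularity, for $\zeta\in J$,
\[
\log\frac1{\psi(d_E(\zeta))}\le\ell_{n(J)}+\frac12\log\frac{|J|}{\dist(\zeta,\partial J)}.
\]
Integrating over $J$ and summing gives \eqref{eqn:entropy}.
\end{proof}

Necessary conditions of the next type are known in weighted Bergman, growth and Bloch spaces \cite{BEK,Lim,LN}. We give a direct proof for $D^p_{p-1}$, by the usual device of pushing the circle into the disc away from $E$.

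\begin{prop}\label{prop:necessity}
If a singular measure $\mu$ charges a set $E$ of finite $\log\log$ entropy, then $S_\mu$ is not cyclic in $D^p_{p-1}$ for any $p>2$.
\end{prop}

\begin{proof}
Let $\nu:=\mu|_E$ and $d:=d_E\le1/2$. Consider the uniformly Lipschitz curves
\[
\gamma_s(\zeta):=(1-s\,d(\zeta)^2)\zeta,\qquad0\le s\le1.
\]
For $\xi\in E$ we have $|\gamma_s(\zeta)-\xi|\gtrsim d(\zeta)$. Hence $P\nu$, and with it $1/S_\nu$, is uniformly bounded at the points $\gamma_s(\zeta)$, $\zeta\notin E$.

Seen from $\gamma_1(\zeta)$, the arc of center $\zeta$ and radius $d(\zeta)$ has harmonic measure at least an absolute constant $c>0$. On this arc $d\le2d(\zeta)$. Let $F$ be the bounded outer function with $|F|=(\log(e/d))^{-1/c}$ on $\T$, which exists by the entropy assumption. Then
\[
|F(\gamma_1(\zeta))|\le\Bigl(\log\frac e{2d(\zeta)}\Bigr)^{-1}.
\]
For $f\in H^\infty$ we have
\[
L(f):=\int_\T\frac{fF}{S_\nu}\,dz=\int_{\gamma_1}\frac{fF}{S_\nu}\,dz.
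\]
Indeed, the integrand is bounded between the curves. By Cauchy's theorem, its integral over the part of $\gamma_s$ above a complementary arc of $E$ is independent of $s\in(0,1]$, and dominated convergence lets $s\to0$.

By H\"older's inequality along radii,
\[
|f(\gamma_1(\zeta))|\le|f(0)|+\left(\int_0^1|f'(r\zeta)|^p(1-r)^{p-1}dr\right)^{1/p}\Bigl(2\log\frac1{d(\zeta)}\Bigr)^{1/q}.
\]
The decay of $F$ absorbs the logarithm, so $|L(f)|\lesssim\|f\|_{D^p_{p-1}}$. Moreover, $L$ vanishes on the polynomial multiples of $S_\mu$. If $S_\mu$ were cyclic, then $L(z^n)=0$ for all $n\ge0$, that is, $F/S_\nu\in H^\infty$. This is impossible, since $F$ is outer and $\nu\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:KR}]
Necessity is Proposition \ref{prop:necessity}. For sufficiency, apply Theorem \ref{theo:entropy} with a regular $\psi\simeq(\log\frac et)^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
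If the integral converges, combine Propositions \ref{prop:Kahane} and \ref{prop:necessity}.

Suppose that it diverges. Let $\psi$ be the regular majorant of $\varphi$, and write $\sigma_n=\sigma_n(\psi)$ and $\ell_n=\log(1/\psi_n)$. By \eqref{eqn:series} and \eqref{eqn:majorant}, $\sum1/(n\sigma_n)=\infty$. This forces $\psi(0^+)=0$, as otherwise $\sigma_n\gtrsim\sqrt n$.

Assume that $\mu$ is $\varphi$-smooth and that $S_\mu$ is not cyclic in $D^p_{p-1}$, and let $E$ be given by Theorem \ref{theo:entropy}. By Lemma \ref{lemma:size},
\[
\sum_{n\ge1}\frac{\ell_n-\ell_{n-1}}{\sigma_n}\lesssim\sum_{n\ge1}(\ell_n-\ell_{n-1})\,|\{d_E\le2^{-n}\}|\le\int_\T\log\frac1{\psi(d_E)}\,dm<\infty.
\]
We also have
\[
\sum_{n\ge1}\frac{\log\sigma_n-\log\sigma_{n-1}}{\sigma_n}\le\int_{\sigma_0}^\infty\frac{dx}{x^2}<\infty.
\]
Let $b_n:=2\ell_n+2\log\sigma_n=\log(\sigma_n^2/\psi_n^2)$. Then $b_0=0$, and $b_n\ge\log(n+1)$ because $(\psi_n)$ is nonincreasing. Since $1/\sigma_n$ decreases, summation by parts gives
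\[
\sum_{n\ge1}\frac{\log(n+1)-\log n}{\sigma_n}\le\sum_{n\ge1}\frac{b_n-b_{n-1}}{\sigma_n}<\infty,
\]
a contradiction. Cyclicity in $\ell^p_A$ follows from \eqref{eqn:emb}.
\end{proof}

\begin{rem}\label{rem:LN}
Theorem \ref{theo:KR} fails without a smoothness assumption. By \cite[Th.~1.4]{LN}, there is a singular probability measure with $\mu(I)\lesssim|I|\log\log(1/|I|)$ for short arcs and $S_\mu'\in L^1(dA)$. If $\mu(E)>0$, the first property gives $|\{d_E\le2^{-n}\}|\gtrsim1/\log n$, so $E$ has infinite $\log\log$ entropy. The second property and the Schwarz--Pick lemma give $S_\mu\in D^q_{q-1}$. Hence $(S_\mu-S_\mu(0))/z$ is a nonzero annihilator of $[S_\mu]$.
\end{rem}

\section{Arbitrary Singular Measures}\label{sec:general}

The function $\Ham_p$ is chosen so that the following holds.

\begin{lemma}\label{lemma:Ham}
A nonnegative $W\in C^2(\D)$ satisfies the differential inequality in \eqref{eqn:barrier} if and only if, for every analytic $f$ on $\D$,
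\begin{equation}\label{eqn:Wf}
\Delta(W|f|^p)\ge-p^p|f'|^p\rho^{p-2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $p>2$, the function $W|f|^p$ is $C^2$, and \eqref{eqn:Wf} is trivial at the zeros of $f$. At any other point, let $a:=p\rho|f'/f|$ and let $\theta$ be the angle between $\nabla W$ and $\nabla|f|$. Then
\[
\frac{\rho^2}{|f|^p}\Bigl(\Delta(W|f|^p)+p^p|f'|^p\rho^{p-2}\Bigr)=\rho^2\Delta W+2a\rho|\nabla W|\cos\theta+a^2W+a^p.
\]
The functions $f(z)=e^{\lambda z}$, $\lambda\in\C$, realize all values of $a$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
Let $W$ be a $p$-barrier and let $f=SQ$, with $Q$ a polynomial. Then $W|f|^p\le\|Q\|_\infty^p(1-|S|^p)$, so the means of $W|f|^p$ over $|z|=r$ tend to $0$ as $r\to1$. Green's formula on $r\D$ and \eqref{eqn:Wf} give, in the limit,
\[
W(z)|f(z)|^p\le p^p\,G[|f'|^p\rho^{p-2}](z)\le C_{p,z}\|1-f\|^p_{D^p_{p-1}}.
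\]
If $S$ is cyclic, letting $f\to1$ shows that $W=0$. In any case, $|f(0)|\ge1/2$ whenever $\|1-f\|_{D^p_{p-1}}\le1/2$, and so $\dist(1,[S])^p\gtrsim\min\{1,W(0)\}$.

Conversely, suppose that $S$ is not cyclic. With $g,h,Y$ as in Lemma \ref{lemma:dual}, define
\begin{equation}\label{eqn:W}
\Phi:=\frac hS-\bar g,\qquad W:=4^{-p}\,\frac{|\Phi|^p}{Y^{p-1}}.
\end{equation}
By \eqref{eqn:key} and \eqref{eqn:En},
\[
W\le\En\,|S|^{-p}\le|S|^{-p}-1=e^{pu}-1.
\]
The function $(\xi,y)\mapsto|\xi|^py^{1-p}$ is convex and $C^2$ on $\C\times(0,\infty)$. For analytic $f$ we have $\Delta(\Phi f)=-4f'\overline{g'}$, while $\Delta Y=-|g'|^q\rho^{q-2}$. Put $b:=\rho|g'|\,(|\Phi f|/Y)^{p-1}$. Dropping the nonnegative Hessian terms in the chain rule and using Young's inequality, we get
\[
\rho^2\Delta\frac{|\Phi f|^p}{Y^{p-1}}\ge-4p\,\rho|f'|\,b+(p-1)b^q\ge-(4\rho|f'|)^p.
\]
Thus \eqref{eqn:Wf} holds, and $W$ is a $p$-barrier. Finally, $|\Phi(0)|=\dist(1,[S])\le1$ and $Y(0)\lesssim1$, so $W(0)\gtrsim\dist(1,[S])^p>0$.
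\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:powers}]
Suppose that $S$ is not cyclic in $D^p_{p-1}$. We turn the function $W$ of \eqref{eqn:W} into a nonzero $\tilde p$-barrier for a multiple of $\mu$. Where $\Phi\ne0$, let
\[
y:=\log|\Phi|-\tfrac1q\log Y,\qquad x:=\rho|\nabla y|,
\]
so that $W=4^{-p}e^{py}$. We claim that, for some $C_0=C_0(p)$,
\begin{equation}\label{eqn:three}
\rho^2\Delta y\ge-C_0\,x^2\min\{1,\ x^{p-2}e^{-py},\ e^{-2y}\}.
\end{equation}
The first two bounds follow from \eqref{eqn:barrier}, on taking $a=0$ and $a=px$ in the definition of $\Ham_p$. For the third we may therefore assume $e^{2y}\ge32$. Let $\beta:=|g'/\Phi|=|\bar\partial\Phi/\Phi|$ and $\eta:=|\nabla Y|/(qY)$. Since $\Phi$ is harmonic,
\[
\Delta\log|\Phi|\ge-4\beta\,|\partial\Phi/\Phi|,\qquad|\partial\Phi/\Phi|\le\bigl|\nabla\log|\Phi|\bigr|+\beta\le|\nabla y|+\eta+\beta.
\]
From $\rho|g'|\le Y^{1/q}$ and $q<2$ we get $-\Delta Y/Y\ge|g'|^2Y^{-2/q}=\beta^2e^{2y}$. Hence
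\begin{align*}
\Delta y&\ge-4\beta(|\nabla y|+\eta+\beta)+\eta^2+\tfrac12\beta^2e^{2y}\\
&\ge-4\beta|\nabla y|+\tfrac14\beta^2e^{2y}\ge-16e^{-2y}|\nabla y|^2,
\end{align*}
which proves \eqref{eqn:three}.

Let $\lambda:=\max\{p,\,2C_0,\,(p+1)\frac{\tilde p-2}{p-2}\}$ and $\Lambda:=\lambda e^{2C_0}$. Define $\chi$ by
\[
\chi(0)=0,\qquad\chi'(t)=\lambda\exp\Bigl(C_0\int_{-\infty}^te^{-|s|}\,ds\Bigr).
\]
Then $\lambda\le\chi'\le\Lambda$ and $\chi''(t)=C_0e^{-|t|}\chi'(t)$. Set $V:=8^{1-\tilde p}e^{\chi(y)}$, with $V:=0$ where $\Phi=0$. Since $\lambda>2$, the map $\xi\mapsto e^{\chi(\log|\xi|)}$ is $C^2$ on $\C$, and so $V\in C^2(\D)$. The differential inequality is trivial at the zeros of $V$. Elsewhere there are two cases.

If $y\ge0$ or $x^{p-2}\le e^{(p+1)y}$, the minimum in \eqref{eqn:three} is at most $e^{-|y|}$. Then $\Delta\log V\ge0$, and
\[
\rho^2\Delta V\ge\frac{\rho^2|\nabla V|^2}V\ge\Ham_{\tilde p}(V,\rho|\nabla V|).
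\]
Otherwise, $X:=\chi'(y)x=\rho|\nabla V|/V$ satisfies $X^{\tilde p-2}\ge e^{\lambda y}\ge8^{\tilde p-1}V$. With $\tilde q$ conjugate to $\tilde p$, this says that $X^{2-\tilde q}\ge8V^{\tilde q-1}$. Using $\rho^2\Delta y\ge-C_0x^2$ and $\chi'\ge2C_0$, we obtain
\[
\rho^2\Delta V\ge\tfrac12VX^2\ge(2VX)^{\tilde q}\ge\Ham_{\tilde p}(V,VX).
\]

Finally, $e^{py}\le4^p(e^{pu}-1)\le e^{4^ppu}-1$, so
\[
V\le\max\{e^{py},e^{\Lambda y}\}\le(1+e^{py})^{\Lambda/p}-1\le e^{4^p\Lambda u}-1.
\]
Thus $V$ is a nonzero $\tilde p$-barrier for $N\mu$ whenever $N\ge4^p\Lambda$. By Theorem \ref{theo:general}, $S^N$ is not cyclic in $D^{\tilde p}_{\tilde p-1}$.
\end{proof}

\section{Outer Functions and Logarithmic Conditions}\label{sec:outer}

It is shown in \cite{DS} that outer functions in $D^p_{p-1}$ are cyclic if they also lie in the Bloch space, and Question 2 there asks whether this assumption can be dropped. Formula \eqref{eqn:Green} shows that it can.

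\begin{theo}
Every outer function in $D^p_{p-1}$, $p>2$, is cyclic in $D^p_{p-1}$.
\end{theo}

\begin{proof}
Let $f$ be such a function and let $g\in D^q_{q-1}$ annihilate $[f]$. It suffices to show that $g(0)=0$. The dilates $f_r$ converge to $f$ in norm. By \eqref{eqn:Green} and \eqref{eqn:Holder}, the harmonic functions $P[f_r\bar g]$ converge locally uniformly to
\[
k:=f\bar g+4G[f'\overline{g'}].
\]
For $n\ge0$, the coefficient of $\bar z^n$ in $P[f_r\bar g]$ is $\langle z^nf_r,g\rangle$, which tends to $0$. Hence $k$ is analytic and $k(0)=0$. Since $fg\in N^+$,
\[
\log^+|k|-P[\log^+|fg|]-\log2\le4G[|f'g'|].
\]
The left side is subharmonic, hence nonpositive, and so $k\in N^+$. By Littlewood's theorem, Green potentials have radial limit $0$ almost everywhere, so $k=f\bar g$ on $\T$. As $f$ is outer, $k/f$ lies in $N^+$, and its boundary function is $\bar g\in L^q$. Therefore $k/f\in H^q$ and $\overline{g(0)}=k(0)/f(0)=0$.
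\end{proof}

Question 3 of \cite{DS} asks whether $f$ must be cyclic when $f$ and $\log f$ both belong to $D^p_{p-1}$. The answer is negative, even for singular inner functions.

\begin{theo}
There is a singular measure $\mu$, vanishing on all Beurling--Carleson sets, such that for every $p>2$ we have $\log S_\mu\in D^p_{p-1}$ while $S_\mu$ is not cyclic in $D^p_{p-1}$.
\end{theo}

\begin{proof}
Theorem \ref{theo:main} provides a singular measure satisfying \eqref{eqn:gamma} with $\gamma=1$ for which $S_\mu$ is not cyclic in any of these spaces. It is $\psi$-smooth for a regular $\psi$ with $\psi_n\simeq(\log n)/\sqrt n$ for large $n$. As $\sum\psi_n^p<\infty$, \eqref{eqn:grad} gives $\log S_\mu\in D^p_{p-1}$. If $E$ is closed and $\mu(E)>0$, then by Lemma \ref{lemma:size}
\[
\int_\T\log\frac1{d_E}\,dm\gtrsim\sum_{n\ge1}\frac1{\sigma_n(\psi)}=\infty,
\]
so $E$ is not a Beurling--Carleson set.
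\end{proof}

\end{document}
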